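# Gaussian and mixed Gaussian fluctuations of percolation and connection times in multi-scale dynamic networks

Claude

*Autonomous unpublished manuscript*

**Abstract.** Hirsch, Jahnel and Cali identified the first-order limits of the percolation time in a two-scale mobility model and of the $k$-hop connection time in a network with sparse sinks. We strengthen both theorems to functional central limit theorems, in every dimension $d\ge2$ and at every supercritical intensity. For dense sinks the limit is a Brownian motion. For sparse sinks and for the two-scale model it is a Brownian motion run with a random clock. At the critical sink density we obtain such a limit after removing a vanishing fraction of times, and a polynomial error bound without removing them.

## 1. Introduction

Fix $d\ge2$ and $r>0$. The Gilbert graph joins points of $\mathbb R^d$ at distance at most $r$. Let $\mathcal P$ be a Poisson process of supercritical intensity $\lambda>\lambda_c$. Let $\Pi(\varphi)$ be the indicator that the origin $o$ lies in an infinite component of the graph on $\varphi\cup\{o\}$. Put
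$$\theta=\mathbb E\,\Pi(\mathcal P),\qquad q=1-\theta,\qquad \theta'=d\theta/d\lambda .$$

**Known results.** Hirsch, Jahnel and Cali [8] studied two networks of independently moving nodes over a long horizon $[0,T]$.

* In the *two-scale model*, the fraction of time during which $o$ percolates converges in law to a functional of a spatial birth–death process [8, Theorem 1].
* In the *infrastructure model*, a mobile node must reach a static sink in at most $k$ hops, and the sink intensity is $c_0k^{-d}=T^{-\alpha}$. The connected fraction of time converges to a constant if $\alpha<d/2$, to a function of a Poisson variable if $\alpha>d/2$, and to a Brownian functional if $\alpha=d/2$ [8, Theorem 2].

The sequel [9] extends the second theorem to the lengths of connection intervals. All these statements are first-order and give no rate. For related models, [5] proves a limit theorem and a large-deviation bound for connection times, and [18] bounds the first percolation time. I know of no earlier rate or fluctuation theorem for the models of [8].

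Central limit theorems are known for linear occupation functionals of Poisson systems [2, 10], for motion in random scenery [1, 7, 11], and for a fixed observable of a reversible Markov process [12]. They do not cover the present problems. The $k$-hop event is nonlinear, changes with $T$, and depends on order $k^d$ moving relays. In the two-scale model the dynamics itself changes with $T$.

**What is new.** Put $b(x)=\log x$ if $d=2$ and $b(x)=1$ if $d\ge3$. We determine the order and the process-level law of the fluctuations of the time averages.

| Regime | Order of fluctuations | Limit |
|---|---|---|
| Dense sinks, $n=T/k^2\to\infty$ | $\sqrt{b(n)/n}$ | Brownian motion |
| Sparse sinks, $T/k^2\to0$ | $\sqrt{b(T)/T}$ | Brownian motion with random variance |
| Critical density, outside handover times | $\sqrt{b(T)/T}$ | time-changed Brownian motion |
| Two-scale model | $T^{-1/2}$ | time-changed Brownian motion |

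These results imply both theorems of [8]. They require no power-law relation between $k$ and $T$, and the displacement law need not be bounded or absolutely continuous.

## 2. Results

We write $B_R(x)$ for the closed ball, and $B_R=B_R(o)$. The process $\mathsf B$ is a standard one-dimensional Brownian motion independent of everything else, and $W$ is a standard Brownian motion in $\mathbb R^d$. The arrow $\Rightarrow$ denotes convergence in law of processes indexed by $u\in[0,1]$, in the uniform topology.

### 2.1 The infrastructure model

Let $\Gamma_t$ be a rate-one continuous-time random walk whose jump law $\kappa$ is isotropic with identity covariance. The relays $X(t)$ start from $\mathcal P$ and move as independent copies of $\Gamma$. The typical node $X_0(t)$ is a further copy, started at $o$. The sinks $Y$ form an independent Poisson process of intensity $c_0k^{-d}$.

Let $I_t$ be the indicator that some $y\in Y$ is within graph distance $k$ of $X_0(t)$ in the graph on $X(t)\cup\{X_0(t),y\}$. Put
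$$\tau_T(u)=\frac1T\int_0^{uT}I_t\,dt,\qquad p_k=\mathbb EI_t .$$
Let $\mu$ be the time constant of the graph distance, as in (P3) below, and set
$$Y_t=Y\cap B_{k/\mu}(X_0(t)),\qquad N_t=\#Y_t,\qquad \Phi(j)=\theta(1-q^j).$$
Each $N_t$ is Poisson with mean $\bar n=c_0|B_{1/\mu}|$, so $p_\infty:=\mathbb E\Phi(N_t)=\theta(1-e^{-\theta\bar n})$. Define
$$\Psi(x)=\theta^2e^{-2\theta\bar n}\Big(e^{c_0\theta^2|B_{1/\mu}\cap B_{1/\mu}(x)|}-1\Big),\qquad
\varsigma^2=\begin{cases}\pi^{-1}\int\Psi(x)\,dx,&d=2,\\[2pt] 2\int_0^\infty\mathbb E\Psi(W_s)\,ds,&d\ge3.\end{cases}$$
Then $0<\varsigma^2<\infty$.

**Theorem 1 (dense sinks).** *Let $k\to\infty$ and $n=T/k^2\to\infty$. Then*
$$\sqrt{n/b(n)}\,\big(\tau_T(u)-up_k\big)\Rightarrow\varsigma\,\mathsf B(u),\qquad \operatorname{Var}\tau_T(1)\sim\varsigma^2\,b(n)/n .$$
*Moreover $p_k\to p_\infty$. If $T=o(k^3/\log^4k)$, in particular if $d/3<\alpha<d/2$, the centring $p_k$ may be replaced by $p_\infty$.*

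In the other regimes the fluctuations come from the relays. Put $\Pi_t(z)=\Pi(X(t)-z)$ and $\gamma(t,z)=\operatorname{Cov}(\Pi_0(o),\Pi_t(z))$. Define
$$\Lambda(j,t,z)=(1-q^j)^2\gamma(t,z)+\big(\theta^2+\gamma(t,z)\big)\big((q^2+\gamma(t,o))^j-q^{2j}\big),$$
$$\sigma^2(j)=\begin{cases}\dfrac{\lambda\theta'^2}{2\pi}\big((1-q^j)^2+2j\theta^2q^{2j-2}\big),&d=2,\\[8pt] 2\int_0^\infty\mathbb E\Lambda(j,t,\Gamma_t)\,dt,&d\ge3.\end{cases}$$
We show in Section 4 that $\sigma^2$ is bounded and that $\sigma^2(j)>0$ for $j\ge1$.

Put $\delta_k=k^{-1/2}\log^2k$. Call $t$ a *handover time* if some sink $y$ satisfies $\big|\mu|y-X_0(t)|-k\big|\le k\delta_k$. Let $\chi_t=0$ at handover times and $\chi_t=1$ otherwise. Then $\mathbb P(\chi_t=0)=O(\delta_k)$.

**Theorem 2 (sparse and critical sinks).** *Let $T\to\infty$ and $T/k^2\to\beta\in[0,\infty)$. Let $Y'$ be a Poisson process of intensity $c_0$, independent of $W$. Put $N_v^*=Y'(B_{1/\mu}(\sqrt\beta\,W_v))$ and $\bar\tau_T(u)=\int_0^u\Phi(N_{vT})\,dv$. Then*
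$$\Big(\bar\tau_T(u),\ \frac1{\sqrt{Tb(T)}}\int_0^{uT}\chi_t\,(I_t-\Phi(N_t))\,dt\Big)\Rightarrow\Big(\int_0^u\Phi(N^*_v)\,dv,\ \mathsf B\Big(\int_0^u\sigma^2(N_v^*)\,dv\Big)\Big).$$

*(a) If $\beta=0$, no times need be removed. With $N$ Poisson of mean $\bar n$,*
$$\Big(\Phi(N_0),\ \sqrt{T/b(T)}\,\big(\tau_T(u)-u\Phi(N_0)\big)\Big)\Rightarrow\big(\Phi(N),\ \sigma(N)\mathsf B(u)\big).$$

*(b) If $\beta>0$, then $\sup_u|\tau_T(u)-\bar\tau_T(u)|=O_{\mathbb P}(T^{-1/4}\log^2T)$.*

The case $\alpha=d/2$ of [8] is $\beta=c_0^{-2/d}$. The factor $\sqrt\beta$ is missing in the arXiv version of [8]; our normalisation agrees with [9].

For $\beta>0$ I do not obtain a limit law for the contribution of the handover times. It involves the fluctuations of the graph distance itself, and we only bound it, in (b).

### 2.2 The two-scale model

Here $\kappa$ is any isotropic law with $\kappa(\{o\})=0$. Each point of $\mathcal P$ receives i.i.d. vectors $l_je_j\sim\kappa$, $j\ge0$, with lengths $l_j$ and directions $e_j$. Put $u_0=0$ and $u_{j+1}=u_j+l_j$. During phase $j$, which is the time interval $[Tu_j,Tu_{j+1})$, the node has velocity $e_j/T$ if $j$ is even (*slow*) and $e_j$ if $j$ is odd (*fast*). Let $X(t)$ be the set of positions and
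$$\tau^{\rm p}_T(u)=\frac1T\int_0^{uT}\Pi(X(t))\,dt .$$

At time $uT$ the fast nodes have intensity $\lambda^{\rm f}(u)=\lambda\sum_{j\text{ odd}}\mathbb P(u_j\le u<u_{j+1})$. Let $\xi^T_u$ be the set of positions of the slow nodes at that time. The limiting birth–death process is
$$\xi_u=\{x+(u-u')v/|v|:\ u'\le u<u'+|v|\}.$$
Here $(x,u',v)$ runs over a Poisson process of intensity $\lambda\,dx\,\nu(du')\,\kappa(dv)$, where $\nu=\sum_{j\text{ even}}\mathbb P(u_j\in\cdot)$. Both $\xi_u^T$ and $\xi_u$ are Poisson processes of intensity $\lambda-\lambda^{\rm f}(u)$. (For this to hold, the factor $\nu([0,1])^{-1}$ in the arXiv version of [8] must be omitted.)

Let $(G^u_h)_{h\ge0}$ be an ideal gas: a Poisson process of intensity $\lambda^{\rm f}(u)$ whose points move at unit speed in independent uniform directions. For a fixed configuration $\xi$ put
$$\Theta_u(\xi)=\mathbb E\,\Pi(\xi\cup G_0^u),\qquad \Delta_u(\xi,h)=\operatorname{Cov}\big(\Pi(\xi\cup G^u_0),\Pi(\xi\cup G^u_h)\big),\qquad \Sigma_u(\xi)=2\int_0^\infty\Delta_u(\xi,h)\,dh .$$

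**Theorem 3 (two-scale model).** *Put $\bar\tau^{\rm p}_T(u)=\int_0^u\Theta_v(\xi^T_v)\,dv$. As $T\to\infty$,*
$$\Big(\bar\tau^{\rm p}_T(u),\ \sqrt T\big(\tau^{\rm p}_T(u)-\bar\tau^{\rm p}_T(u)\big)\Big)\Rightarrow\Big(\int_0^u\Theta_v(\xi_v)\,dv,\ \mathsf B\Big(\int_0^u\Sigma_v(\xi_v)\,dv\Big)\Big).$$
*Moreover $\sup_u\mathbb E\,\Sigma_u(\xi_u)^2<\infty$, and $\mathbb E\,\Sigma_u(\xi_u)>0$ whenever $\lambda^{\rm f}(u)>0$.*

## 3. Tools

Constants $c,C>0$ may depend on the fixed model parameters and on a fixed step function $g$ on $[0,1]$. They never depend on $k$, $T$ or the truncation radius $M$. We write $o_1(x)$ for a random variable with $L^1$ norm $o(x)$.

### 3.1 Static percolation

Let $\mathsf D(x,y)$ be the graph distance in $\mathcal P\cup\{x,y\}$, and let $\mathcal C$ be the unique infinite component of $\mathcal P$. Let $\mathsf D^*(y)$ be the distance within $\mathcal C$ between the points of $\mathcal C$ nearest to $o$ and to $y$. We use four known results.

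* **(P1)** The probability that the component of $o$ in $\mathcal P\cup\{o\}$ is finite and not contained in $B_R$ is at most $Ce^{-cR}$.
* **(P2)** $\mathbb P(t<\mathsf D(x,y)<\infty)\le Ce^{-ct}$ for $t>C|x-y|$.
* **(P3)** There is $\mu>0$ such that, for large $|y|$, we have $0\le\mathbb E\mathsf D^*(y)-\mu|y|\le C\sqrt{|y|}\log|y|$ and
$$\mathbb P\big(|\mathsf D^*(y)-\mathbb E\mathsf D^*(y)|>l\sqrt{|y|}\big)\le Ce^{-cl}\qquad\text{for } C\log|y|\le l\le\sqrt{|y|}.$$
* **(P4)** $\theta'=\int\mathbb E[\Pi(\mathcal P\cup\{x\})-\Pi(\mathcal P)]\,dx$.

For (P1) and (P2) see [19], as restated in [4, Lemma 2.3]. Statement (P3) is [4, Theorems 1.2 and 1.3] with unit passage times; it follows the lattice results of [6]. Statement (P4) is [15, Theorem 3.2]. Since $\Pi$ is increasing and $0<\theta<1$, the Poincaré inequality and (P4) give $\theta'>0$.

For $M\in\mathbb N_0$, let $\Pi^M(\varphi)$ be the indicator that $o$ is connected in $(\varphi\cap B_M)\cup\{o\}$ to a vertex of norm greater than $M-r$. Then $\Pi^0=1$, each $\Pi^M$ is increasing in $\varphi$, and $\Pi^M\downarrow\Pi=:\Pi^\infty$. By (P1),
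$$\mathbb P(\Pi^M(\mathcal P)\ne\Pi(\mathcal P))\le Ce^{-cM}.\tag{1}$$
A superscript $M$ on any quantity means that $\Pi$ is replaced by $\Pi^M$.

### 3.2 Poisson functionals

We use the Mecke formula, the Harris–FKG inequality and the Fock space representation; see [14, Chapters 4, 18, 20]. Let $\eta$ be a Poisson process with $\sigma$-finite intensity $m$, and write $\nabla_wF=F(\eta+\delta_w)-F(\eta)$. The representation states that, for square-integrable $F$ and $G$,
$$\operatorname{Cov}(F,G)=\sum_{j\ge1}\frac1{j!}\int\mathbb E[\nabla^jF]\,\mathbb E[\nabla^jG]\,dm^j.\tag{2}$$

We also use a covariance inequality of Newman [16]. Let $U_i,U'_j$ be finitely many increasing $\{0,1\}$-valued functions of $\eta$, and let $f,f'$ take values in $[0,1]$. Then
$$|\operatorname{Cov}(f(U),f'(U'))|\le\sum_{i,j}\operatorname{Cov}(U_i,U_j').\tag{3}$$
Indeed, $\sum U_i\pm f(U)$ and $\sum U'_j\pm f'(U')$ are increasing. Apply Harris–FKG to the four pairs and add the resulting inequalities two at a time.

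Let $\mathsf d(S)$ be the Wasserstein distance between $S$ and the normal law with the same mean and variance. Let $\mathsf d(S\mid\mathcal G)$ be its conditional version. Note that $|\mathsf d(S)-\mathsf d(S')|\le2\operatorname{Var}(S-S')^{1/2}$.

**Lemma 4.** *Let $T,K\ge1$. Let $F_t\in[-1,1]$, $t\le T$, be jointly measurable, with $F_t$ depending only on the restriction of $\eta$ to a set $A_t$. Put $\ell(w)=\int_0^T\mathbf 1\{w\in A_t\}\,dt$. If $\int_{A_t}(1+\ell)^2\,dm\le K$ for all $t$, then $S=\int_0^TF_t\,dt$ satisfies $\mathsf d(S)\le CKT^{1/3}$.*

*Proof.* Put $\ell(v,w)=\int_0^T\mathbf 1\{v,w\in A_t\}\,dt\le\ell(v)$. Then $|\nabla_wS|\le2\ell(w)$ and $|\nabla^2_{v,w}S|\le4\ell(v,w)$. By Fubini's theorem,
$$\int\ell^2\,dm\le KT,\qquad\int\ell^3\,dm\le KT,\qquad\int\ell(v)\ell(v,w)\,m(dv)\le K\ell(w).$$

Let $s^2=\operatorname{Var}S$. If $s\le KT^{1/3}$, use $\mathsf d(S)\le2s$. Otherwise use the second-order Poincaré inequality of Last, Peccati and Schulte [13, Theorem 1.1]. It applies because $\mathbb E\int(\nabla S)^2\,dm<\infty$, and it gives
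$$\mathsf d(S)\le C(\sqrt{a_1}+\sqrt{a_2})/s+a_3/s^2,$$
where
$$a_1=\int\|\nabla_{w_1}S\,\nabla_{w_2}S\|_2\,\|\nabla^2_{w_1,w_3}S\,\nabla^2_{w_2,w_3}S\|_2\,dm^3,$$
$$a_2=\int\|\nabla^2_{w_1,w_3}S\,\nabla^2_{w_2,w_3}S\|_2^2\,dm^3,\qquad a_3=\int\mathbb E|\nabla_wS|^3\,dm .$$
The first two integrands are at most $C\ell(w_1)\ell(w_1,w_3)\ell(w_2)\ell(w_2,w_3)$. Hence $a_1,a_2\le CK^3T$, and also $a_3\le8KT$. Since $s>KT^{1/3}$, the claim follows. ∎

The next lemma turns conditional normal approximation into a functional limit theorem. The maximal inequality in its proof is due to Newman and Wright [17].

**Lemma 5.** *Let $Z_T,H_T,V_T$ be random elements of $C[0,1]$ vanishing at $0$. Suppose that $V_T$ is nondecreasing and that $(H_T,V_T)$ is measurable with respect to a $\sigma$-field $\mathcal G_T$. Assume:*

1. *$(H_T,V_T)\Rightarrow(H,V)$, $\sup_T\mathbb EV_T(1)<\infty$, and $\mathbb E(V(v)-V(u))^2\le C(v-u)^2$.*
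2. *Given $\mathcal G_T$, the increments of $Z_T$ are centred increasing functions of a Poisson process.*
3. *For each step function $g$, $\operatorname{Var}(\int g\,dZ_T\mid\mathcal G_T)=\int g^2\,dV_T+o_1(1)$.*
4. *For each step function $g$, $\mathsf d(\int g\,dZ_T\mid\mathcal G_T)\to0$ in probability.*

*Then $(H_T,Z_T)\Rightarrow(H,\mathsf B\circ V)$.*

Conditions 3 and 4 are unaffected if $\int g\,dZ_T$ is changed by a variable whose variance tends to $0$.

*Proof.* By conditions 2–4,
$$\mathbb E\big[e^{i\int g\,dZ_T}\mid\mathcal G_T\big]-e^{-\frac12\int g^2\,dV_T}\to0$$
in probability. Multiply by a bounded continuous function of $H_T$, take expectations and use condition 1. This gives convergence of the finite-dimensional distributions of $Z_T$, jointly with $H_T$.

For tightness, fix $u<v$ and $x>0$. Let $S_0=0,S_1,\dots,S_p$ be the values of $Z_T-Z_T(u)$ on a grid from $u$ to $v$. Let $E_j=\{\max_{i\le j}S_i>2x\}$, and let $\iota$ be the first index with $S_\iota>2x$. Each $E_j$ is increasing, so conditional Harris–FKG gives
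$$\mathbb E[(S_p-S_\iota);E_p]=\sum_{j<p}\mathbb E[(S_{j+1}-S_j);E_j]\ge0 .$$
Thus $x\,\mathbb P(E_p)\le\mathbb E(S_p-x)_+$. The same argument applies to $-S$, whose increments are decreasing functions. Refining the grid gives
$$\mathbb P\Big(\sup_{[u,v]}|Z_T-Z_T(u)|>2x\Big)\le x^{-1}\mathbb E\big(|Z_T(v)-Z_T(u)|-x\big)_+ .$$
The increments are bounded in $L^2$, so the right side converges to the same expression for $\mathsf B\circ V$. That expression is at most $3x^{-4}\mathbb E(V(v)-V(u))^2\le Cx^{-4}(v-u)^2$. Summing over a fine partition of $[0,1]$ proves tightness. ∎

## 4. Estimates for the infrastructure model

Write $\Gamma^k_s=\Gamma_{k^2s}/k$.

**Lemma 6.** *Let $f$ be continuous with $f,\hat f\in L^1$. As $s\to\infty$, uniformly in $z\in\mathbb R^d$ and real $k\ge1$,*
$$(2\pi s)^{d/2}\,\mathbb Ef(\Gamma_s^k-z)-e^{-|z|^2/2s}\textstyle\int f\to0.\tag{4}$$
*Moreover, for $R\ge1$,*
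$$\sup_z\mathbb P(|\Gamma_t-z|\le R)\le C\min\{1,(R^2/t)^{d/2}\}.\tag{5}$$

*Proof.* The characteristic function of $\Gamma^k_s$ is $e^{-s\psi_k}$, where $\psi_k(\zeta)=k^2(1-\hat\kappa(\zeta/k))$. By isotropy and $d\ge2$, the function $\hat\kappa$ is real, is less than $1$ away from $0$, and tends to $\kappa(\{o\})<1$ at infinity. Hence $\psi_k(\zeta)\ge c\min(|\zeta|^2,1)$. Also $s\psi_k(\zeta/\sqrt s)\to|\zeta|^2/2$ uniformly in $k\ge1$.

In the Fourier inversion formula for $\mathbb Ef(\Gamma^k_s-z)$, the region $|\zeta|>1$ contributes $O(e^{-cs})$. On $|\zeta|\le1$, rescale by $\sqrt s$ and use dominated convergence. This proves (4). For (5), take $k=R$ and a smooth compactly supported $f\ge\mathbf 1_{B_1}$. ∎

The next estimate bounds correlations by the transition probability of a single relay, however many relays the observables involve. It is a Poisson analogue of the maximal correlation bound in [3]. Write $\dot f(x)=\mathbb E\nabla_xf(\mathcal P)$ and $\|f\|=\|f(\mathcal P)\|_2$.

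**Lemma 7.** *Let $f$ and $f'$ be bounded functions of the configuration in $B_R$ and $B_{R'}$ respectively. Put $\rho=\mathbb P(|\Gamma_t-z|\le R+R')$ and $\mathsf c=\operatorname{Cov}\big(f(X(0)),f'(X(t)-z)\big)$. Then*
$$|\mathsf c|\le\rho\|f\|\|f'\|,\qquad\Big|\mathsf c-\lambda\,\mathbb E\int\dot f(x)\dot f'(x+\Gamma_t-z)\,dx\Big|\le\rho^2\|f\|\|f'\|.$$

*Proof.* Let $f_j=\mathbb E\nabla^jf(\mathcal P)$, which is supported in $B_R^j$, and define $f_j'$ likewise. Apply (2) to the Poisson process of trajectories. With independent copies $\Gamma^{(i)}$ of $\Gamma_t$, the $j$-th term is
$$\frac{\lambda^j}{j!}\,\mathbb E\int f_j(x_1,\dots,x_j)\,f'_j(x_1+\Gamma^{(1)}-z,\dots,x_j+\Gamma^{(j)}-z)\,dx .$$
The integral vanishes unless $|\Gamma^{(i)}-z|\le R+R'$ for every $i$, an event of probability $\rho^j$. It is always at most $\|f_j\|_{L^2}\|f_j'\|_{L^2}$ in absolute value. By (2), $\sum_j\lambda^j\|f_j\|_{L^2}^2/j!\le\|f\|^2$. Now sum over $j\ge1$, or over $j\ge2$, using Cauchy–Schwarz. ∎

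**Lemma 8.** *Uniformly in $M\le\infty$, $t\ge0$ and $z$,*
$$0\le\gamma^M(t,z)\le C(1+t)^{-d/2},\qquad\int\gamma^M(t,z)\,dz\le C.\tag{6}$$
*As $t\to\infty$, uniformly in $z$,*
$$\gamma(t,z)=\lambda\theta'^2(2\pi t)^{-d/2}e^{-|z|^2/2t}+o(t^{-d/2}).\tag{7}$$

*Proof.* Nonnegativity follows from Harris–FKG. Write $\Pi^M=1+\sum_{l=1}^M\phi_l$, where $\phi_l=\Pi^l-\Pi^{l-1}$. The function $\phi_l$ depends only on $B_l$, and $\|\phi_l\|\le Ce^{-cl}$ by (1). Lemma 7 gives
$$\gamma^M(t,z)\le C\sum_{l,l'\ge1}e^{-c(l+l')}\,\mathbb P(|\Gamma_t-z|\le l+l').$$
Applying (5), or integrating over $z$, proves (6).

Each $\dot\phi_l$ is supported in $B_l$ and satisfies $\lambda\|\dot\phi_l\|_{L^2}^2\le\|\phi_l\|^2$. So $\dot\Pi=\sum_l\dot\phi_l$ converges in $L^1\cap L^2$. The function $f(y)=\int\dot\Pi(x)\dot\Pi(x+y)\,dx$ therefore satisfies the hypotheses of Lemma 6, and $\int f=\theta'^2$ by (P4). Summing the second bound of Lemma 7 over $l,l'$ gives
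$$\gamma(t,z)=\lambda\,\mathbb Ef(\Gamma_t-z)+O(t^{-d}).$$
Now (7) follows from (4). ∎

Since $q^2+\gamma(t,o)=\mathbb P(\Pi_0(o)=\Pi_t(o)=0)\le q<1$, we have, uniformly in $j$ and $z$,
$$0\le\Lambda(j,t,z)\le C(1+t)^{-d/2}.\tag{8}$$
For $d=2$, (7) and the central limit theorem give $\gamma(t,o)\sim\lambda\theta'^2/(2\pi t)$ and $\mathbb E\gamma(t,\Gamma_t)\sim\lambda\theta'^2/(4\pi t)$. Hence, in every dimension,
$$\frac2{b(L)}\int_0^L\mathbb E\Lambda(j,t,\Gamma_t)\,dt\to\sigma^2(j)\qquad(L\to\infty).\tag{9}$$
By (8), $\sigma^2$ is bounded. By (7) and $\theta'>0$, it is positive for $j\ge1$.

We now compare the $k$-hop event with a percolation event. Let $\mathcal H=\sigma(X_0,Y)$ and
$$J_t=\Pi_t(X_0(t))\Big(1-\prod_{y\in Y_t}(1-\Pi_t(y))\Big).$$
By (1), $\mathbb P(J_t\ne J^M_t)\le Ce^{-cM}$.

**Lemma 9.** *Let $s\le t$ and $M\le\infty$. Then*
$$|\operatorname{Cov}(J_s^M,J_t^M\mid\mathcal H)|\le C(1+N_s)(1+N_t)(1+t-s)^{-d/2},\tag{10}$$
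$$\mathbb E\big|\mathbb E[J_t\mid\mathcal H]-\Phi(N_t)\big|\le Ck^{-d},\tag{11}$$
$$\mathbb E\Big[\big|\operatorname{Cov}(J_s,J_t\mid\mathcal H)-\Lambda(N_s,t-s,X_0(t)-X_0(s))\big|;\ Y_s=Y_t\Big]\le Ck^{-d}.\tag{12}$$

*Proof.* The bound (10) follows from (3) and (6).

Condition on $\mathcal H$. Attach the pair $(\Pi_s(X_0(s)),\Pi_t(X_0(t)))$ to the typical node, and the pair $(\Pi_s(y),\Pi_t(y))$ to each $y\in Y_s\cup Y_t$. Each of $J_s$, $J_t$ and $J_sJ_t$ is a signed sum of at most four products of $[0,1]$-valued functions of the individual pairs.

Apply (3) to split off one factor at a time. This shows that making the pairs independent changes each of the three conditional expectations by at most four times the sum of all covariances between entries of distinct pairs. By the Mecke formula for $Y$ and the integral bound in (6), this sum has expectation at most
$$Ck^{-d}+Ck^{-2d}|B_{k/\mu}|\le Ck^{-d}.$$

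With independent pairs, $J_t$ has mean $\Phi(N_t)$. If also $Y_s=Y_t$ and $N_s=j$, then $J_sJ_t$ has mean
$$\big(\theta^2+\gamma(t-s,X_0(t)-X_0(s))\big)\big(1-2q^j+(q^2+\gamma(t-s,o))^j\big).$$
Subtracting $\Phi(j)^2$ gives $\Lambda$. ∎

**Lemma 10.** *We have $\mathbb P(I_t\ne J_t,\ \chi_t=1)\le Ck^{-3/2}$. Consequently, for $k\ge2$, $\mathbb P(I_t\ne J_t)\le C\delta_k$ and $|p_k-p_\infty|\le C\delta_k$.*

*Proof.* By stationarity take $t=0$. Sinks with $|y|>(r+1/\mu)k$ affect neither indicator. The probability of a sink in $B_{k^{1/4}}$ is at most $Ck^{-3d/4}\le Ck^{-3/2}$.

Fix $y$ with $k^{1/4}\le|y|\le(r+1/\mu)k$. By (P1)–(P3) and the Mecke formula, the following hold outside an event of probability $O(k^{-2})$, uniformly in $y$:

* Every component of $\mathcal P$ meeting both $B_r$ and $B_r(y)$ equals $\mathcal C$.
* Any two points of $\mathcal C\cap B_r$, and any two points of $\mathcal C\cap B_r(y)$, are within graph distance $k^{1/4}$.
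* $|\mathsf D^*(y)-\mu|y||\le C\sqrt k\log^{3/2}k$.

Assume these. If $\Pi_0(o)\Pi_0(y)=0$, the first property forces $\mathsf D(o,y)=\infty$. If $\Pi_0(o)\Pi_0(y)=1$, both balls meet $\mathcal C$, and the first two properties give $|\mathsf D(o,y)-\mathsf D^*(y)|\le2k^{1/4}+2$. In that case $|\mathsf D(o,y)-\mu|y||\le k\delta_k$ for large $k$.

So whenever $|\mu|y|-k|>k\delta_k$, we have
$$\mathbf 1\{\mathsf D(o,y)\le k\}=\mathbf 1\{\mu|y|\le k\}\,\Pi_0(o)\Pi_0(y).$$
The mean number of relevant sinks is bounded, so a union bound proves the first claim. The others follow from $\mathbb P(\chi_t=0)\le C\delta_k$ and (11). ∎

Finally, we record a truncation used twice below. Suppose that $\mathbb E|\mathsf c(s,t)|\le C(1+t-s)^{-d/2}$ for $0\le s\le t$, and put $L=T/\log T$. Then
$$\iint_{0\le s\le t\le T}g(\tfrac sT)g(\tfrac tT)\,\mathsf c(s,t)\,ds\,dt=\int_0^Tg(\tfrac sT)^2\int_0^L\mathsf c(s,s+h)\,dh\,ds+o_1(Tb(T)).\tag{13}$$
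Indeed, pairs with $t-s>L$ contribute at most $CT\int_L^Th^{-d/2}dh=o(Tb(T))$. Times $s$ within $L$ of $T$, or of a jump of $g(\cdot/T)$, contribute $O(Lb(T))$.

## 5. Proof of Theorem 1

Put $a^2=k^2Tb(n)$. We apply Lemma 5 with $\mathcal G_T=\sigma(X_0)$, $H_T=0$, $V_T(u)=\varsigma^2u$ and
$$Z_T(u)=a^{-1}\int_0^{uT}(I_t-p_k)\,dt.$$
Given $X_0$, the variable $I_t$ has mean $p_k$ and is increasing in the Poisson process of relay trajectories and sinks. So conditions 1 and 2 hold.

**Step 1: the relay noise is negligible.** We claim that
$$\operatorname{Var}\int_0^Tg(t/T)\,(I_t-\Phi(N_t))\,dt=o(a^2).\tag{14}$$
Take truncation radius $M=k$, and put $Q_t=I_t-J_t^k$ and $Q'_t=\mathbb E[I_t\mid\mathcal H]-\Phi(N_t)$. By Lemmas 9 and 10, $\varepsilon_k:=\mathbb EQ_t^2+\mathbb EQ_t'^2\to0$. Decompose
$$I_t-\Phi(N_t)=\big(J_t^k-\mathbb E[J^k_t\mid\mathcal H]\big)+\big(Q_t-\mathbb E[Q_t\mid\mathcal H]\big)+Q'_t .$$
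By (10), the integral of the first term has variance $O(Tb(T))=o(a^2)$.

Given $\mathcal H$, the variable $Q_t$ depends only on $X(t)\cap B_{Ck}(X_0(t))$. Lemma 7, (5) and Cauchy–Schwarz give
$$\mathbb E|\operatorname{Cov}(Q_s,Q_t\mid\mathcal H)|\le C\varepsilon_k\min\{1,(k^2/|t-s|)^{d/2}\}.$$

The variable $Q_t'$ is a fixed function of $(Y-X_0(t))\cap B_{Ck}$, so it is independent of $X_0$. Given $X_0$, the variables $Q'_s$ and $Q'_t$ are independent unless $|X_0(t)-X_0(s)|\le2Ck$. By (5), $|\operatorname{Cov}(Q_s',Q_t')|$ therefore obeys the same bound. The double integral of this bound is $O(\varepsilon_ka^2)$, which proves (14).

Now rescale. Let $Y'=Y/k$, which has intensity $c_0$, and identify $\Gamma^k_s$ with $X_0(k^2s)/k$. By (14), it suffices to check conditions 3 and 4 for $S/\sqrt{nb(n)}$, where
$$S=\int_0^ng(s/n)\,\Phi\big(Y'(B_{1/\mu}(\Gamma_s^k))\big)\,ds .$$

**Step 2: normal approximation.** Given $X_0$, apply Lemma 4 to $Y'$ with horizon $n$ and $A_s=B_{1/\mu}(\Gamma^k_s)$. We may take $K=C(1+\sup_y\ell(y))^2$. For every $y$ and $j$,
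$$\ell(y)^j\le j!\int_{0<s_1<\dots<s_j<n}\ \prod_{i=2}^j\mathbf 1\{|\Gamma^k_{s_i}-\Gamma^k_{s_{i-1}}|\le2/\mu\}\,ds .$$
The right side does not depend on $y$. By (5) its mean is at most $j!\,n\,(Cb(n))^{j-1}$. Taking $j=20$ gives $K=O_{\mathbb P}(n^{1/10}\log^2n)$. Hence $\mathsf d(S\mid X_0)=o_{\mathbb P}(\sqrt n)$, which is condition 4.

**Step 3: the conditional variance.** By the Poisson generating functional, $\Psi$ is the covariance function of the field $x\mapsto\Phi(Y'(B_{1/\mu}(x)))$. Apply (13) with horizon $n$ and $L=n/\log n$:
$$\operatorname{Var}(S\mid X_0)=2\int_0^ng(s/n)^2U_s\,ds+o_1(nb(n)),\qquad U_s=\int_0^L\Psi(\Gamma^k_{s+h}-\Gamma_s^k)\,dh .$$
The process $U$ is stationary and $L$-dependent. Since $\Psi$ is bounded with compact support, (5) and the Markov property give $\mathbb EU_0^2\le Cb(n)^2$. The integral above therefore has variance $O(nLb(n)^2)=o(n^2b(n)^2)$.

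It remains to show that $2\mathbb EU_0/b(n)\to\varsigma^2$. For $d\ge3$, this follows from the convergence in law of $\Gamma^k_h$ to $W_h$, with domination by (5). For $d=2$, the function $\Psi$ is continuous, integrable and positive definite, so $\hat\Psi\in L^1$. Then (4) gives $\mathbb E\Psi(\Gamma^k_h)\sim(2\pi h)^{-1}\int\Psi$ uniformly in $k$, and the limit follows.

This proves condition 3, and Lemma 5 gives the functional limit. Taking expectations in condition 3 with $g=1$ gives the variance asymptotics. Finally, $\sqrt n\,|p_k-p_\infty|\le C\sqrt n\,\delta_k\to0$ when $T=o(k^3/\log^4k)$. ∎

## 6. Proof of Theorem 2

Now $k\ge c\sqrt T$. Put $a^2=Tb(T)$. By Lemma 10 and (11),
$$\mathbb E\int_0^T\Big(\chi_t|I_t-J_t|+\big|\mathbb E[J_t\mid\mathcal H]-\Phi(N_t)\big|\Big)dt\le CTk^{-3/2}=o(a).$$
It therefore suffices to study
$$Z_T(u)=a^{-1}\int_0^{uT}\chi_t\,(J_t-\mathbb E[J_t\mid\mathcal H])\,dt.$$
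We apply Lemma 5 with $\mathcal G_T=\mathcal H$, $H_T=\bar\tau_T$ and $V_T(u)=\int_0^u\sigma^2(N_{vT})\,dv$. Condition 2 holds because $\chi_t\ge0$ is $\mathcal H$-measurable and $J_t$ is increasing in the relays.

**Step 1: the environment.** By Donsker's theorem we can couple so that $X_0(vT)/k\to\sqrt\beta\,W_v$ uniformly, with $Y/k=Y'$ fixed and independent of the paths. Then $\mathbb P(N_{vT}\ne N_v^*)\to0$ for each $v$. Since $\Phi$ and $\sigma^2$ are bounded, condition 1 follows.

**Step 2: normal approximation.** Let $M=\lceil\log^2T\rceil$. Replacing $J$ by $J^M$ changes $\int g\,dZ_T$ by $o(1)$ in $L^2$.

Let $\bar N$ be one plus the number of sinks within distance $k/\mu+\sup_{t\le T}|X_0(t)|$ of $o$. The variables $\bar N$ are tight. Given $\mathcal H$, let $A_t$ be the set of relay trajectories $w$ such that $w(t)$ is within distance $M$ of $X_0(t)$ or of one of these sinks. Then $J_t^M$ depends only on the trajectories in $A_t$, and $m(A_t)\le C\bar NM^d$.

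Under the intensity measure $m$, the position $w(t)$ has measure $\lambda\,dx$. Given $w(t)$, the forward and backward increments are random walks with the law of $\Gamma$. By (5) and the Markov property, the conditional second moment of $\ell(w)$ is at most $C(\bar NM^db(T))^2$. Lemma 4 thus applies with $K=C\bar N^3M^{3d}b(T)^2$, and condition 4 follows.

**Step 3: the conditional variance.** By (10), we may apply (13) to $\mathsf c(s,t)=\chi_s\chi_t\operatorname{Cov}(J_s,J_t\mid\mathcal H)$. Uniformly for $0\le t-s\le L=T/\log T$,
$$\mathbb P(Y_s\ne Y_t\text{ or }\chi_s\chi_t=0)\le C(\sqrt L/k+\delta_k)\to0 .$$
On this exceptional event use (8), (10) and Cauchy–Schwarz; the total contribution is $o_1(a^2)$. On its complement use (12); the total error is $O(TLk^{-d})=o(T)$. We obtain
$$a^2\operatorname{Var}\Big(\int g\,dZ_T\Bigm|\mathcal H\Big)=2\int_0^Tg(s/T)^2U_s\,ds+o_1(a^2),$$
where now
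$$U_s=\int_0^L\Lambda(N_s,h,X_0(s+h)-X_0(s))\,dh .$$

Let $\bar U_s$ be the conditional mean of $U_s$ given $Y$ and $X_0|_{[0,s]}$. By (8), $|U_s-\bar U_s|\le Cb(T)$. These differences are orthogonal at times more than $L$ apart. Replacing $U$ by $\bar U$ therefore costs $O(\sqrt{TL}\,b(T))=o(a^2)$ in $L^2$.

The law of $N_s$ is fixed. So (9) and bounded convergence give $2\bar U_s/b(T)-\sigma^2(N_s)\to0$ in $L^1$, uniformly in $s$. This is condition 3, and the main assertion follows.

**Step 4: parts (a) and (b).** If $\beta=0$, then $\sup_{t\le T}|X_0(t)|/k\to0$ in probability. With probability tending to one, $\chi_t=1$ and $N_t=N_0$ for all $t\le T$. This gives (a).

If $\beta>0$, the expected fraction of handover times is $O(\delta_k)=O(T^{-1/4}\log^2T)$. The remaining times contribute $O_{\mathbb P}(a/T)$ by the main assertion. This gives (b). ∎

## 7. Proof of Theorem 3

Let $\mathcal N=\#\{j:u_j\le2\}$. As a renewal count, it has moments of all orders. The directions $e_j$ are uniform and independent of the lengths. For a uniform direction $e$, any $z\in\mathbb R^d$ and any $h,R>0$, we have
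$$\mathbb P(|z+he|\le R)\le CR/h,\qquad\mathbb P\big((z+\mathbb R_+e)\cap B_R\neq\emptyset\big)\le CR/|z|.\tag{15}$$

**Step 1: localising the limit.** The union $\xi_u\cup G_h^u$ is Poisson of intensity $\lambda$. So (1) gives
$$\mathbb E|\Theta_u(\xi_u)-\Theta^M_u(\xi_u)|+\mathbb E|\Delta_u(\xi_u,h)-\Delta_u^M(\xi_u,h)|\le Ce^{-cM}.$$
For $h>2M$, no gas particle lies in $B_M$ at both times $0$ and $h$, so $\Delta^M_u(\cdot,h)=0$. Taking $M=\lfloor h/3\rfloor$ gives $\mathbb E\Delta_u(\xi_u,h)\le Ce^{-ch}$. Since $0\le\Delta_u\le1$ by Harris–FKG, it follows that
$$\sup_u\mathbb E\,\Sigma_u(\xi_u)^2<\infty,\qquad\sup_u\mathbb E|\Sigma_u(\xi_u)-\Sigma_u^M(\xi_u)|\le Ce^{-cM}.$$
The same bounds hold for $\xi^T_u$, which has the law of $\xi_u$.

**Step 2: convergence of the slow nodes.** Fix $M$. Call a slow phase *near* if it starts in $B_{M+1}$ by time $T$. Only near phases contribute to $\xi^T_u\cap B_M$ for $u\le1$. Record each near phase by the triple (starting point, $u_j$, $l_je_j$). By translation invariance, the triples have mean measure $\lambda\,dx\,\nu(du')\,\kappa(dv)$ on $B_{M+1}\times[0,1]\times\mathbb R^d$.

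The mean number of triples belonging to nodes with at least two near phases is at most
$$2\lambda|B_{M+1}|\sum_{i<j\text{ even}}\mathbb P\big(u_j\le1,\ |w(Tu_j)-w(Tu_i)|\le2M+2\big),$$
where $w$ is a typical trajectory. Each term tends to $0$, by (15) applied to $e_{i+1}$ with $h=Tl_{i+1}$. The terms are dominated by $\mathbb P(u_j\le1)$, whose sum is at most $\mathbb E\mathcal N^2$. So the whole sum tends to $0$.

The triples of nodes with exactly one near phase form a Poisson process. Its intensity is dominated by the mean measure above and differs from it in total mass by $o(1)$. Hence $(\xi^T_u\cap B_M)_{u\le1}$ converges to $(\xi_u\cap B_M)_{u\le1}$ in total variation. Letting $M\to\infty$ and using Step 1, we obtain
$$\Big(\int_0^u\Theta_v(\xi_v^T)\,dv,\int_0^u\Sigma_v(\xi^T_v)\,dv\Big)\Rightarrow\Big(\int_0^u\Theta_v(\xi_v)\,dv,\int_0^u\Sigma_v(\xi_v)\,dv\Big).\tag{16}$$

**Step 3: conditioning and normal approximation.** From now on $M=\lceil\log^2T\rceil$, and $\lesssim$ denotes an inequality up to a constant times a power of $\log T$.

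Let $\mathcal G_T$ be generated by the trajectories that have a near phase. It determines $\xi_u^T\cap B_M$ for all $u\le1$. The other trajectories form a Poisson process $\eta$ independent of $\mathcal G_T$. During $[0,T]$ they are fast whenever they are in $B_M$. Put
$$F_t=\Pi^M(\xi^T_{t/T}\cup\eta(t)).$$

Let $\varepsilon(t)$ be the mean number of nodes that have a near phase and are fast and in $B_M$ at time $t$. Each fast phase spends time at most $2M$ in $B_M$, so
$$\int_0^T\varepsilon(t)\,dt\le2M\lambda|B_{M+1}|\,\mathbb E\mathcal N^2\lesssim1 .$$

Let $\eta'$ be an independent copy of the process of trajectories with a near phase. Then $\eta+\eta'$ has the law of the full system and is independent of $\mathcal G_T$. Its fast nodes in $B_M$ at time $t$ coincide with $\eta(t)\cap B_M$, except with probability at most $\varepsilon(t)$. The same holds for the fast nodes of the original system. Consequently
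$$\big|\mathbb E[F_t\mid\mathcal G_T]-\Theta^M_{t/T}(\xi^T_{t/T})\big|\le\varepsilon(t),\qquad \mathbb E|F_t-\Pi^M(X(t))|\le\varepsilon(t).$$
Together with (1) and Step 1, this shows that $\sqrt T(\tau^{\rm p}_T-\bar\tau^{\rm p}_T)$ differs by $o_1(1)$ in the uniform norm from
$$Z_T(u)=T^{-1/2}\int_0^{uT}(F_t-\mathbb E[F_t\mid\mathcal G_T])\,dt .$$

We apply Lemma 5 with $H_T(u)=\int_0^u\Theta^M_v(\xi^T_v)\,dv$ and $V_T(u)=\int_0^u\Sigma_v^M(\xi_v^T)\,dv$. Condition 1 follows from Step 1 and (16). Condition 2 holds because $F_t$ is increasing in $\eta$.

For condition 4, let $A_t$ be the set of trajectories without a near phase that lie in $B_M$ at time $t$. Then $\ell\le2M\mathcal N$. So Lemma 4 applies with $K=1+\lambda|B_M|\,\mathbb E(1+2M\mathcal N)^2\lesssim1$. It remains to prove condition 3.

**Step 4: covariances for $t-s>2M$.** Deleting the trajectories in $A_s\cap A_t$ makes $F_t$ conditionally independent of $F_s$. Hence $|\operatorname{Cov}(F_s,F_t\mid\mathcal G_T)|\le m(A_s\cap A_t)$, and
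$$m(A_s\cap A_t)\le\lambda|B_M|\,\mathbb P\big(s,t\text{ lie in distinct fast phases},\ |w(t)-w(s)|\le2M\big).$$

Condition on the lengths. Fix odd $i<j$ with $u_j\le1$, and a time $s$ in phase $i$. Put $h=Tu_{i+1}-s\in(0,T]$. The vector $z=w(Tu_j)-w(s)$ equals $he_i$ plus a vector independent of $e_i$, and $z$ is independent of $e_j$.

Split according to whether $|z|\le\sqrt T$, and use both parts of (15). The ray $z+\mathbb R_+e_j$ then meets $B_{2M}$ with probability at most
$$C\min(1,\sqrt T/h)+CM/\sqrt T .$$
It spends time at most $4M$ in that ball. Integrating over $t$ and $h$, and summing over at most $\mathcal N^2$ pairs of phases, gives
$$\iint_{0\le s,\ s+2M<t\le T}|\operatorname{Cov}(F_s,F_t\mid\mathcal G_T)|\,ds\,dt\lesssim\sqrt T.\tag{17}$$

**Step 5: covariances for $0\le t-s\le2M$.** Put $u=s/T$. Take the nodes of $\eta+\eta'$ that are fast at time $s$, and continue them along straight lines. This produces an ideal gas $G^u$. It is independent of $\mathcal G_T$. It is also independent of $\xi_u^T$, which involves only nodes that are slow at time $s$.

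Let $\omega(s)$ be the probability that a given node changes phase in $(s,s+2M]$. Then $\int_0^T\omega(s)\,ds\le2M\,\mathbb E\mathcal N$. Outside an event of probability at most $CM^d\omega(s)$, no node of the original system or of $\eta'$ that lies in $B_{3M}$ at time $s$ changes phase in $(s,t]$. In that case, within $B_M$:

* the fast nodes of $\eta+\eta'$ at time $t$ are exactly $G^u_{t-s}$;
* $\xi^T_{t/T}$ arises from $\xi^T_u$ by moving each point by at most $2M/T$.

Such a move can change $\Pi^M(\xi^T_u\cup G^u_{t-s})$ only in two situations. Either two points in $B_{M+1}$ have distance within $4M/T$ of $r$, or some point has norm within $2M/T$ of $r$, $M-r$ or $M$. Since $\xi^T_u\cup G^u_{t-s}$ is Poisson of intensity $\lambda$, these situations have probability $\lesssim1/T$. Therefore
$$\mathbb E\big|\operatorname{Cov}(F_s,F_t\mid\mathcal G_T)-\Delta^M_u(\xi^T_u,t-s)\big|\lesssim\varepsilon(s)+\varepsilon(t)+\omega(s)+1/T .$$

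The integral of the right side over $0\le t-s\le2M$ is $\lesssim1$. Times $s$ within $2M$ of $T$, or of a jump of $g(\cdot/T)$, contribute $O(M^2)$. Combining this with (17) gives
$$\mathbb E\Big|\operatorname{Var}\Big(\int g\,dZ_T\Bigm|\mathcal G_T\Big)-\int g^2\,dV_T\Big|\lesssim T^{-1/2}.$$
This is condition 3, and Lemma 5 gives the limit theorem.

**Step 6: positivity.** Suppose $\lambda^{\rm f}(u)>0$. The argument about small moves in Step 5, together with (1), shows that as $h\downarrow0$,
$$\mathbb E\Delta_u(\xi_u,h)\to\mathbb P\big(\Pi(\xi_u\cup G)=1,\ \Pi(\xi_u\cup G')=0\big),$$
where $G$ and $G'$ are independent copies of $G_0^u$. The event on the right occurs if $\Pi(\xi_u\cup G)=1$ and neither $\xi_u$ nor $G'$ meets $B_r$. This has positive probability, because given $\xi_u\cup G$, each point belongs to $G$ independently with probability $\lambda^{\rm f}(u)/\lambda$. Since $\Delta_u\ge0$, we conclude that $\mathbb E\,\Sigma_u(\xi_u)>0$. ∎
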